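\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}

\title[Birkhoff spectrum with arbitrary critical sets]{Conditional variational principle of the Birkhoff spectrum for smooth interval maps with arbitrary critical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 37C45, 37D25, 37E05}
\thanks{{\it Keywords}: Multifractal analysis, Birkhoff averages, Interval maps, Flat critical points}

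\begin{document}

\begin{abstract}
We prove the conditional variational principle of the Birkhoff spectrum for all topologically exact $C^\infty$ interval maps, with no condition on the critical set, and for all topologically exact $C^1$ maps with non-flat critical points. It holds at every level that is not a limit of means of invariant measures whose Lyapunov exponents tend to zero. The potential may be vector valued, and the principle extends to sets of generic points. The main tool is a one-sided distortion estimate which needs no diffeomorphic branches. Unimodal examples show that neither restriction can be dropped. The principle can fail at an excluded level, even for a $C^{1+\epsilon}$ map with a quadratic critical point. For each finite $r$, it can fail for a $C^r$ map with no excluded level.
\end{abstract}

\maketitle

\section{Introduction}
Consider a continuous map $f$ of $I:=[0,1]$ and a continuous potential $\phi:I\to\mathbb R^d$. The level sets
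\[
B(\alpha):=\Big\{x\in I:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(f^k(x))=\alpha\Big\}
\]
sort orbits by their time averages. An ergodic measure sees only one of these sets, so one compares them through the Birkhoff spectrum $b(\alpha):=\dim_H B(\alpha)$. A conditional variational principle expresses $b(\alpha)$ in terms of the entropies and Lyapunov exponents of the invariant measures whose mean is equal or close to $\alpha$.

Such principles are known for expanding maps \cite{BS,FLW} and for parabolic Markov maps \cite{JJOP,JT}. For maps with critical points, Chung \cite{Chung} and Chung and Takahasi \cite{CT} proved them under hyperbolicity assumptions. Arima \cite{Arima} recently removed these assumptions. His theorem, the closest earlier result, concerns topologically exact $C^{1+\epsilon}$ maps with non-flat critical points. It gives the principle at the levels where the variational expression is not maximal, and at all levels if its maximum is $1$.

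This leaves two questions. Is the hypothesis on the critical points needed? Does the principle hold at every level? We show that the hypothesis is superfluous for $C^\infty$ maps, but cannot be omitted in any finite smoothness. We also enlarge the set of levels, and we answer the second question in the negative.

\subsection{Main results}
Let $f:I\to I$ be a $C^1$ map which is topologically exact: every nondegenerate interval is mapped onto $I$ by some iterate. Write $M(f)$ for the space of invariant Borel probability measures, $h(\mu)$ for the entropy, $\chi(\mu):=\int\log|f'|\,d\mu$ and $\mu(\phi):=\int\phi\,d\mu$. We always have $0\le h\le\chi$ (Lemma \ref{lem ruelle}). Put $\cL:=\{\mu(\phi):\mu\in M(f)\}$. Following \cite{Arima}, for $\alpha\in\cL$ we set
\begin{align*}
D(\alpha)&:=\sup\{h(\mu)/\chi(\mu):\chi(\mu)>0,\ \mu(\phi)=\alpha\},\\
D_0(\alpha)&:=\lim_{\epsilon\to0}\sup\{h(\mu)/\chi(\mu):\chi(\mu)>0,\ |\mu(\phi)-\alpha|<\epsilon\},
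\end{align*}
together with $H:=\sup\{h(\mu)/\chi(\mu):\chi(\mu)>0\}$ and $\mathcal B:=\{\alpha\in\cL:D_0(\alpha)=H\}$. We further define
\begin{gather*}
\uchi(\mu):=\liminf_{\nu\to\mu}\chi(\nu),\qquad Z:=\{\mu\in M(f):\uchi(\mu)=0\},\qquad \cZ:=\{\mu(\phi):\mu\in Z\},\\
\cN:=\Big\{x\in I:\limsup_{n\to\infty}\frac1n\log|(f^n)'(x)|\le0\Big\}.
\end{gather*}
Limits $\nu\to\mu$ are taken in $M(f)$ with the weak topology, and $\nu=\mu$ is allowed. The symbol $\Int$ denotes the interior relative to the affine hull of $\cL$.

Regularity enters through a single number. Let $\theta(f)$ be the infimum of the $\theta\in(0,1]$ for which there is $C>0$ such that
\begin{equation}\label{eq theta}
\sup_J|f'|\le C\Big(\frac{|f(J)|}{|J|}\Big)^{1-\theta}\quad\text{for every nondegenerate interval }J\subset I.
\end{equation}
Lemma \ref{lem theta} shows that $\theta(f)=0$ if $f$ is $C^\infty$, and also if all critical points of $f$ are non-flat.

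\begin{thm}\label{thm main}
Let $f$ be a topologically exact $C^1$ map and let $\phi:I\to\mathbb R^d$ be continuous. Then
\begin{equation}\label{eq lower}
b(\alpha)\ge D_0(\alpha)\quad\text{for all }\alpha\in\cL.
\end{equation}
Suppose in addition that $f$ is $C^\infty$, or that its critical points are non-flat, or more generally that $\theta(f)=0$. Then the following hold.
\begin{itemize}
\item[(a)] For every $\alpha\in\cL$ we have $b(\alpha)=\max\{D_0(\alpha),\dim_H(B(\alpha)\cap\cN)\}$.
\item[(b)] For every $\alpha\in\cL\setminus\cZ$ we have $b(\alpha)=D_0(\alpha)$. If moreover $\alpha\in\Int\cL$, then $b(\alpha)=D(\alpha)$ and $b|_{\cL}$ is continuous at $\alpha$.
\item[(c)] We have $\cZ\subset\mathcal B$, and $D=H$ on $\Int\mathcal B$. In particular, if $H=1$ then $b=D_0$ on $\cL$ and $b=D$ on $(\Int\cL\setminus\cZ)\cup\Int\mathcal B$.
\end{itemize}
\end{thm}

This contains \cite[Theorem 1.1]{Arima}. A $C^\infty$ map may now have flat critical points, infinitely many turning points, or a critical set of positive measure. For non-flat maps the H\"older condition on $f'$ disappears, and the excluded set shrinks from $\mathcal B$ to $\cZ$.

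The principle also holds at the level of measures. Let $V(x)$ be the set of limit points of $\delta_x^n:=\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}$, and put
\[
G(K):=\{x\in I:V(x)=K\},\qquad \Delta(\mu):=\limsup_{\nu\to\mu,\ \chi(\nu)>0}\frac{h(\nu)}{\chi(\nu)}.
\]
Thus $G(\{\mu\})$ is the set of generic points of $\mu$. For the entropy of such sets see \cite{PS07}, and for their dimension for parabolic maps see \cite{JT,MSY,CG}.

\begin{thm}\label{thm generic}
Let $f$ be a topologically exact $C^1$ map and let $K\subset M(f)$ be nonempty, compact and connected. Then $\dim_HG(K)\ge\inf_K\Delta$. Equality holds if $\theta(f)=0$ and either $K\not\subset Z$ or $H=1$.
\end{thm}

In finite smoothness a bound survives without any condition on the critical set.

\begin{thm}\label{thm finite}
Let $f$ be a topologically exact $C^r$ map, where $r\ge2$ is an integer. If $\mu\in M(f)$ satisfies $\uchi(\mu)>\chi(\mu)/r$, then
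\[
\Delta(\mu)\le\dim_HG(\{\mu\})\le\limsup_{\nu\to\mu}\frac{(r-1)h(\nu)}{r\chi(\nu)-\chi(\mu)}.
\]
\end{thm}

The next theorem shows that the restrictions above are needed. It is stated on $[-1,1]$ for convenience.

\begin{thm}\label{thm examples}
There is a topologically exact unimodal map $f$ of $[-1,1]$, with $f(\pm1)=-1$ and unique critical point $0$, such that $H\le2/3$ and Lebesgue almost every point is generic for $\delta_{-1}$. Hence, for every continuous $\phi$,
\[
b(\phi(-1))=1>2/3\ge D_0(\phi(-1)).
\]
One can require in addition any one of the following properties.
\begin{itemize}
\item[(i)] $f$ is $C^\infty$.
\item[(ii)] $f'$ is H\"older continuous, and $f(x)=1-x^2$ near $0$.
\item[(iii)] For a given integer $r\ge2$ and a given $a\in(0,1/r)$, the map $f$ is $C^r$, $\chi(\nu)\ge a\chi(\delta_{-1})>0$ for all $\nu\in M(f)$, and $\Delta(\delta_{-1})=0$.
\end{itemize}
\end{thm}

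By (i) and (ii), the identity $b=D_0$ on all of $\cL$ is false both for $C^\infty$ maps and in the class of \cite{Arima}. In (iii) the set $\cZ$ is empty, yet for $\phi(x)=x$ we have $b(-1)=1$ and $D_0(-1)=0<H$. Hence $C^\infty$ cannot be replaced by $C^r$ in Theorem \ref{thm main}, and the threshold $1/r$ in Theorem \ref{thm finite} cannot be lowered.

Physical measures at repelling fixed points go back to Hofbauer and Keller \cite{HK}. Burguet \cite{Bur} used one to separate $C^r$ from $C^\infty$ behaviour, and (iii) is in the same spirit. That wild attractors can force $H<1$ is known from work of Avila and Lyubich \cite{AL} and Bruin and Todd \cite{BT}. Our construction is explicit and does not use these results.

Under a negative Schwarzian condition, the excluded levels come from the post-critical set $P(f):=\bigcup_{j\ge1}f^j(\Crit(f))$.

\begin{cor}\label{cor schwarz}
Let $f$ be a topologically exact $C^1$ map with $\theta(f)=0$, which is $C^3$ with negative Schwarzian derivative off $\Crit(f)$. Then $b(\alpha)=D_0(\alpha)$ for every $\alpha\in\cL$ that is not the mean of $\phi$ for an invariant measure on $\overline{P(f)}$.
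\end{cor}

For example, take a Fibonacci polynomial with a wild attractor \cite{BKNS}, restricted to its dynamical core. The set $\overline{P(f)}$ attracts almost every point and carries a unique invariant measure $m$ \cite{LM}. The whole spectrum is therefore determined: $b(m(\phi))=1$, and $b=D_0$ elsewhere on $\cL$. For a general map with $H<1$ and $\alpha\in\cZ$, we have no variational expression for the second term in Theorem \ref{thm main}(a). Nor do we extend the approximation of $b$ by expanding subsystems obtained in \cite{Arima}.

Let us describe the method. The upper bound in \cite{Arima} uses the Uniform Scale Lemma of Chung, Rivera-Letelier and Takahasi \cite{CRT} to produce diffeomorphic branches with small distortion. This is where non-flatness is needed. Our observation is that an upper bound on the derivative suffices, and that the branches need not be injective. We cut $I$ into intervals $W$ that are just long enough to satisfy $f^n(W)=I$. When $\theta(f)=0$, we prove that $\sup_W|(f^n)'|\le e^{o(n)}/|W|$. Any family of such intervals is a topological horseshoe, and this estimate gives invariant measures on it with small enough exponent.

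For $C^\infty$ maps, \eqref{eq theta} comes from the Landau--Kolmogorov inequality, a familiar tool in Yomdin theory \cite{Yom,Bur2}. The concatenation of blocks and the Bernoulli measures below follow a standard scheme \cite{FLW,JJOP,PS07,Arima}. Treating separately the points with positive upper exponent is an idea taken from \cite{JJOP,GPR}.

Section \ref{sec pre} collects preliminaries, and Section \ref{sec part} contains the partitions and the distortion estimate. Lower and upper bounds are proved in Sections \ref{sec lower} and \ref{sec upper}, and combined in Section \ref{sec proofs}. The examples are built in Section \ref{sec ex}.

\subsection*{Notation and terminology}
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$, $\|\psi\|_A:=\sup_A|\psi|$, and $L:=\|f'\|_I$. Exactness gives $L>1$.
\item $S_n\psi:=\sum_{k=0}^{n-1}\psi\circ f^k$, and $\ell_M:=\max\{\log|f'|,-M\}$ for $M\in\mathbb N$.
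\item On Borel probability measures we use the metric $\rho(\mu,\nu):=\sup|\mu(\psi)-\nu(\psi)|$, where $\psi$ ranges over the $1$-Lipschitz functions. It induces the weak topology, is at most $1$, and is convex in each variable.
\item A critical point $c$ is non-flat if $|f'(x)|/|x-c|^{l_c-1}$ is bounded away from $0$ and $\infty$ near $c$, for some $l_c>1$. This follows from non-flatness in the sense of \cite{Arima,CRT}.
\end{itemize}

\section{Preliminary}\label{sec pre}
Until the end of Section \ref{sec proofs}, $f$ is a topologically exact $C^1$ map. The functions $\ell_M$ are continuous, and $\chi(\mu)=\inf_M\mu(\ell_M)$. Both $h$ and $\chi$ are affine, and $f$ has an invariant measure of positive entropy. We use two published facts.
\begin{itemize}
\item[(E1)] If $\nu\in M(f)$ and $h<h(\nu)$, every neighborhood of $\nu$ contains an ergodic measure with entropy greater than $h$. Indeed, $f$ has specification by Blokh's theorem \cite[Theorem 3.4]{Ruette}, so \cite[Theorem 2.1]{PS05} applies.
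\item[(E2)] Let $m\in M(f)$ be ergodic and let $h<h(m)$. There is $\eta>0$ such that for all large $k$, no set of $m$-measure at least $1/2$ is covered by fewer than $e^{hk}$ sets of diameter at most $2\eta$ in the metric $\max_{0\le j<k}|f^j(x)-f^j(y)|$. This is Katok's entropy formula \cite[Theorem 1.1]{Katok}.
\end{itemize}

\begin{lemma}\label{lem theta}
If $f$ is $C^r$ for an integer $r\ge2$, then $\theta(f)\le1/r$. If $f$ is $C^\infty$, or if all its critical points are non-flat, then $\theta(f)=0$.
\end{lemma}
\begin{proof}
Let $J$ be a nondegenerate interval, $x\in J$ and $a:=|f(J)|/|J|\in(0,L]$. Since $a\le L$, the validity of \eqref{eq theta} for one exponent implies it for all larger ones.

Suppose that $f$ is $C^r$. By Taylor's formula and the equivalence of norms on polynomials of degree less than $r$, every $C^r$ function $g$ on an interval $T$ of length $t$ satisfies
\[
\|g'\|_T\le C_r\big(t^{-1}\|g\|_T+t^{r-1}\|g^{(r)}\|_T\big).
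\]
If $a<1$, apply this to $g=f-f(x)$, with $x\in T\subset J$ and $t=a^{1/r}|J|$. As $\|g\|_T\le a|J|$, we get $|f'(x)|\le C_r(1+\|f^{(r)}\|_I)a^{1-1/r}$. If $a\ge1$, then $|f'(x)|\le La^{1-1/r}$. This proves the claims for $C^r$ and $C^\infty$ maps.

Suppose now that all critical points are non-flat. Their number $k$ is finite, and $|f'(y)|$ is comparable on $I$ to $\prod_c|y-c|^{l_c-1}$. Let $J'$ be the middle third of the longest component of $J\setminus\Crit(f)$, so that $|J'|\ge|J|/(3k+3)$. For $y\in J'$ and $c\in\Crit(f)$ we have $|y-c|\ge|J'|$, and hence $|x-c|\le(3k+4)|y-c|$. Therefore $|f'(x)|\le C\inf_{J'}|f'|\le C|f(J)|/|J'|\le C(3k+3)a$, with $C$ independent of $J$.
\end{proof}

\section{Full partitions and a one-sided distortion estimate}\label{sec part}
For $\eta>0$ there is $N(\eta)\in\mathbb N$ such that $f^{N(\eta)}(J)=I$ for every interval $J$ with $|J|\ge\eta$. To see this, apply exactness to the members of a finite partition of $I$ into intervals shorter than $\eta/2$.

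\begin{lemma}\label{lem partition}
There are finite covers $\cP_n$ of $I$, $n\in\mathbb N$, by compact intervals with disjoint interiors, such that:
\begin{itemize}
\item[($\cP$1)] $f^n(W)=I$ for all $W\in\cP_n$;
\item[($\cP$2)] $|f^j(W)|\le2\eta$ for all $\eta>0$, $W\in\cP_n$ and $0\le j\le n-N(\eta)$;
\item[($\cP$3)] $\max_{W\in\cP_n}\sup_{x,y\in W}\rho(\delta_x^n,\delta_y^n)\to0$ as $n\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $x_0=0$. As long as $f^n([x_i,1])=I$, let $x_{i+1}$ be the least $x$ with $f^n([x_i,x])=I$. Since $x_{i+1}-x_i\ge L^{-n}$, the process stops at some $x_m$ with $m\ge1$.

Let $J=[x_i,y]$ be one of the intervals $[x_i,x_{i+1}]$ or $[x_m,1]$, and let $j\le n-N(\eta)$. If $|f^j(J)|>\eta$, then $|f^j([x_i,x])|\ge\eta$ for some $x<y$. Thus $f^n([x_i,x])=I$, contrary to the construction. So $|f^j(J)|\le\eta$. Merging $[x_m,1]$ with $[x_{m-1},x_m]$ gives a cover satisfying ($\cP$1) and ($\cP$2). The quantity in ($\cP$3) is then at most $2\eta+N(\eta)/n$ for every $\eta$.
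\end{proof}

If a subfamily of $\cP_n$ is listed from left to right, its odd-numbered members are pairwise disjoint, and so are its even-numbered members. The next lemma takes the place of Katok's horseshoe theorem.

\begin{lemma}\label{lem count}
Let $\nu\in M(f)$, and let $h<h(\nu)$, $\lambda>\chi(\nu)$ and $\epsilon>0$ be real numbers. For all large $n$ there are at least $e^{hn}$ pairwise disjoint members of $\cP_n$ all of whose points $x$ satisfy
\[
\rho(\delta_x^n,\nu)<\epsilon\quad\text{and}\quad|(f^n)'(x)|\le e^{\lambda n}.
\]
\end{lemma}
\begin{proof}
Choose $M$ with $\nu(\ell_M)<\lambda$. Let $\mathcal U$ be the open set of probability measures $m$ with $\rho(m,\nu)<\epsilon$ and $m(\ell_M)<\lambda$. By (E1) there is an ergodic $m\in\mathcal U$ with $h(m)>h$. Fix $h'\in(h,h(m))$, and $\gamma>0$ such that $\mathcal U$ contains the $2\gamma$-ball around $m$.

The set $E_n:=\{x:\rho(\delta_x^n,m)<\gamma\}$ satisfies $m(E_n)\to1$. By (E2) and ($\cP$2), there is $\eta>0$ such that for large $n$ at least $e^{h'(n-N(\eta))}$ members of $\cP_n$ meet $E_n$. Keep the odd-numbered ones; for large $n$ there are at least $e^{hn}$ of them. By ($\cP$3), all their points satisfy $\delta^n_x\in\mathcal U$. Finally, $\log|(f^n)'(x)|\le S_n\ell_M(x)<\lambda n$.
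\end{proof}

In particular we recover Ruelle's inequality in the following form.

\begin{lemma}\label{lem ruelle}
Every $\nu\in M(f)$ satisfies $0\le h(\nu)\le\chi(\nu)$.
\end{lemma}
\begin{proof}
By ($\cP$1), the disjoint intervals in Lemma \ref{lem count} have length at least $e^{-\lambda n}$. Hence $h\le\lambda$.
\end{proof}

We come to the key estimate. The map $f^n$ may have any number of critical points in $W$.

\begin{lemma}\label{lem key}
Let $\theta(f)<\theta<1$, $M\in\mathbb N$ and $\epsilon>0$. For all large $n$, all $W\in\cP_n$ and all $x\in W$,
\[
|W|^{1-\theta}\,\|(f^n)'\|_W\le\exp\big(\theta S_n\ell_M(x)+\epsilon n\big).
\]
Consequently, if $\theta(f)=0$, then for every $\epsilon>0$ and all large $n$,
\begin{equation}\label{eq key}
|W|\,\|(f^n)'\|_W\le e^{\epsilon n}\quad\text{for all }W\in\cP_n.
\end{equation}
\end{lemma}
\begin{proof}
Take $\theta'\in(0,\theta)$ and $C$ such that \eqref{eq theta} holds with exponent $\theta'$. Choose $a_*>0$ with $Ca_*^{\theta-\theta'}\le e^{-\theta M}$. Choose $\eta>0$ such that $f'$ varies by at most $(1-e^{-\epsilon/2})a_*$ on intervals of length at most $2\eta$.

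For a nondegenerate interval $J$ and $y\in J$, put $a:=|f(J)|/|J|\le\|f'\|_J$. We claim that
\begin{equation}\label{eq step}
\|f'\|_J\le\kappa\,a^{1-\theta}e^{\theta\ell_M(y)},
\end{equation}
where $\kappa=e^{\epsilon/2}$ if $|J|\le2\eta$, and $\kappa=C':=\max\{e^{\epsilon/2},La_*^{\theta-1}e^{\theta M}\}$ in general.

If $a\le a_*$, then $\|f'\|_J\le Ca^{1-\theta'}\le a^{1-\theta}e^{-\theta M}$, which gives \eqref{eq step}. If $a>a_*$, the bound with $C'$ follows from $\|f'\|_J\le L$. If $a>a_*$ and $|J|\le2\eta$, then $\inf_J|f'|\ge e^{-\epsilon/2}\|f'\|_J$ by the choice of $\eta$. Both $a$ and $e^{\ell_M(y)}$ are at least $\inf_J|f'|$, so the claim holds in this case too.

Now multiply \eqref{eq step} over $J=f^j(W)$ and $y=f^j(x)$, for $0\le j<n$. By ($\cP$1), the product of the ratios $a$ is $1/|W|$. By ($\cP$2), the product of the factors $\kappa$ is at most $e^{\epsilon n/2}(C')^{N(\eta)}$. This proves the first assertion. For the second, take $\theta$ small and use $|W|\le|W|^{1-\theta}$ and $\ell_M\le\log L$.
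\end{proof}

\section{Proof of the lower bounds}\label{sec lower}
This section uses no assumption on $\theta(f)$.

\begin{prop}\label{prop lower}
If $K\subset M(f)$ is nonempty, compact and connected, then $\dim_HG(K)\ge\inf_K\Delta$.
\end{prop}
\begin{proof}
We may assume that $\inf_K\Delta>0$. Fix $0<s<\inf_K\Delta$. Since $K$ is compact and connected, there is a sequence $\mu_k\in K$ with $\rho(\mu_k,\mu_{k+1})\to0$ whose set of limit points is $K$. Choose $\nu_k\in M(f)$ with $\rho(\nu_k,\mu_k)<1/k$ and $h(\nu_k)>s\chi(\nu_k)$.

Apply Lemma \ref{lem count} to $\nu_k$, with $\chi(\nu_k)<\lambda<h(\nu_k)/s$ and $h=s\lambda$. We obtain $r_k\in\mathbb N$, $u_k:=\lambda r_k\ge1$ and a pairwise disjoint family $\cQ_k\subset\cP_{r_k}$ such that
\begin{equation}\label{eq blocks}
\#\cQ_k\ge e^{su_k},\qquad|(f^{r_k})'(x)|\le e^{u_k},\qquad\rho(\delta_x^{r_k},\mu_k)<2/k
\end{equation}
for all $x\in\bigcup\cQ_k$. Choose integers $t_k$ inductively so that, with $T_k:=\sum_{i\le k}t_ir_i$,
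\begin{equation}\label{eq tk}
t_kr_k\ge k(T_{k-1}+r_{k+1})\quad\text{and}\quad t_ku_k\ge ku_{k+1}.
\end{equation}
Let $k(1),k(2),\dots$ be the nondecreasing sequence in which each $k$ occurs $t_k$ times. Put $R_j:=\sum_{i\le j}r_{k(i)}$ and $U_j:=\sum_{i\le j}u_{k(i)}$. Then $U_j\to\infty$, and $U_{j+1}/U_j\to1$ by \eqref{eq tk}.

We define families $\mathcal C_j$ of pairwise disjoint compact intervals $C$ with $f^{R_j}(C)=I$, starting from $\mathcal C_0=\{I\}$. For each $C\in\mathcal C_j$ and $W\in\cQ_{k(j+1)}$, choose one compact interval $C'\subset C$ with $f^{R_j}(C')=W$. These intervals form $\mathcal C_{j+1}$. Let $X:=\bigcap_j\bigcup\mathcal C_j$, and let $m$ be a probability measure on $X$ that gives equal mass to all members of $\mathcal C_j$, for each $j$. By \eqref{eq blocks} and the chain rule,
\[
|C|\ge e^{-U_j}\quad\text{and}\quad m(C)\le e^{-sU_j}\qquad(C\in\mathcal C_j).
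\]
An interval $J$ with $e^{-U_{j+1}}<|J|\le e^{-U_j}$ meets at most two members of $\mathcal C_j$. So $m(J)\le2e^{-sU_j}\le2|J|^{sU_j/U_{j+1}}$, and the mass distribution principle gives $\dim_HX\ge s$.

It remains to show that $X\subset G(K)$. Let $x\in X$ and $T_k\le n<T_{k+1}$. By \eqref{eq tk}, all but at most $n/k$ of the first $n$ iterates of $x$ belong to complete blocks of type $k$ or $k+1$. Hence \eqref{eq blocks} and the convexity of $\rho$ give $\rho(\delta_x^n,\mu_k)\le3/k+\rho(\mu_k,\mu_{k+1})$. Therefore $V(x)=K$.
\end{proof}

\section{Proof of the upper bounds}\label{sec upper}
\subsection{An auxiliary lemma}
For a probability measure $\mu$, $\delta>0$ and $s\ge0$, set
\begin{align*}
\cQ_n(\mu,\delta)&:=\{W\in\cP_n:\rho(\delta_x^n,\mu)<\delta\text{ for some }x\in W\},\\
P_\delta(\mu,s)&:=\sup\{h(\nu)-s\chi(\nu):\nu\in M(f),\ \rho(\nu,\mu)\le2\delta\},
\end{align*}
with $\sup\emptyset=-\infty$.

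\begin{lemma}\label{lem horseshoe}
For all large $n$ we have $\sum_{W\in\cQ_n(\mu,\delta)}\|(f^n)'\|_W^{-s}\le2e^{nP_\delta(\mu,s)}$.
\end{lemma}
\begin{proof}
We may assume that the family is nonempty. Choose a pairwise disjoint subfamily $\cQ$ whose sum $\Sigma$ is at least half of the whole sum. Put $p_W:=\|(f^n)'\|_W^{-s}/\Sigma$ for $W\in\cQ$.

Let $Y$ be the compact set of points whose $f^n$-orbit stays in $\bigcup\cQ$. By ($\cP$1), the itinerary map is a continuous semiconjugacy from $f^n|_Y$ onto the full shift $\cQ^{\mathbb N}$. The Bernoulli measure with weights $p_W$ therefore lifts to an $f^n$-invariant measure $\tilde\nu$ on $Y$, whose entropy is at least $-\sum p_W\log p_W$.

The measure $\nu:=\int\delta_x^n\,d\tilde\nu(x)$ is $f$-invariant. By ($\cP$3) and convexity, $\rho(\nu,\mu)\le2\delta$ for large $n$. Moreover, $nh(\nu)$ is the entropy of $\tilde\nu$ under $f^n$, and
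\[
n\chi(\nu)=\int\log|(f^n)'|\,d\tilde\nu\le\sum_{W\in\cQ}p_W\log\|(f^n)'\|_W.
\]
Thus $n(h(\nu)-s\chi(\nu))\ge\log\Sigma$.
\end{proof}

\subsection{Upper bounds for the dimension}
Let $E(\mu,\delta)$ be the set of $x$ such that $\rho(\delta_x^n,\mu)<\delta$ for infinitely many $n$. Let $E(\mu,\delta,\lambda)$ be the set of $x$ such that $\rho(\delta_x^n,\mu)<\delta$ and $|(f^n)'(x)|\ge e^{\lambda n}$ hold simultaneously for infinitely many $n$. Recall that if a sequence of intervals $W_i$ satisfies $\sum|W_i|^t<\infty$, then the points lying in infinitely many $W_i$ form a set of dimension at most $t$.

\begin{prop}\label{prop upper}
Let $\theta(f)\le\theta_0<1$, and let $\mu\in M(f)$ satisfy $\uchi(\mu)>\theta_0\chi(\mu)$. If
\[
t>\limsup_{\nu\to\mu}\frac{(1-\theta_0)h(\nu)}{\chi(\nu)-\theta_0\chi(\mu)},
\]
then $\dim_HE(\mu,\delta)\le t$ for some $\delta>0$.
\end{prop}
\begin{proof}
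Put $s:=t/(1-\theta_0)$. There are $s'<s$ and $c>0$ such that all $\nu\in M(f)$ near $\mu$ satisfy
\[
\chi(\nu)-\theta_0\chi(\mu)\ge c\quad\text{and}\quad h(\nu)\le s'(\chi(\nu)-\theta_0\chi(\mu)).
\]
With $\gamma:=(s-s')c$, it follows that $P_\delta(\mu,s)\le-s\theta_0\chi(\mu)-\gamma$ for all small $\delta$. Choose $\theta\in(\theta_0,1)$ and $\epsilon>0$ such that
\[
\beta:=\theta(\chi(\mu)+\epsilon)+\epsilon<\theta_0\chi(\mu)+\gamma/(2s).
\]
Choose $M$, and then reduce $\delta$, so that $m(\ell_M)<\chi(\mu)+\epsilon$ for every probability measure $m$ with $\rho(m,\mu)<\delta$.

For $W\in\cQ_n(\mu,\delta)$, apply Lemma \ref{lem key} at a point $x\in W$ with $\rho(\delta_x^n,\mu)<\delta$. For large $n$ this gives
\[
|W|^t\le|W|^{(1-\theta)s}\le e^{s\beta n}\|(f^n)'\|_W^{-s}.
\]
By Lemma \ref{lem horseshoe}, $\sum_{W\in\cQ_n(\mu,\delta)}|W|^t\le2e^{-\gamma n/2}$, which is summable in $n$. Every point of $E(\mu,\delta)$ lies in a member of $\cQ_n(\mu,\delta)$ for infinitely many $n$, so the proposition follows.
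\end{proof}

\begin{prop}\label{prop positive}
Let $\theta(f)=0$, $\mu\in M(f)$ and $t>\Delta(\mu)$. There is $\delta>0$ such that $\dim_HE(\mu,\delta,\lambda)\le t$ for all $\lambda>0$.
\end{prop}
\begin{proof}
Fix $s\in(\Delta(\mu),t)$. Measures with zero exponent have zero entropy, so $P_\delta(\mu,s)\le0$ for some $\delta>0$. Given $\lambda>0$, put $\epsilon:=(t-s)\lambda/(2t)$. If $n$ is large and $W\in\cQ_n(\mu,\delta)$ satisfies $\|(f^n)'\|_W\ge e^{\lambda n}$, then \eqref{eq key} gives
\[
|W|^t\le e^{t\epsilon n}\|(f^n)'\|_W^{-t}\le e^{-t\epsilon n}\|(f^n)'\|_W^{-s}.
\]
By Lemma \ref{lem horseshoe}, the sum of $|W|^t$ over these $W$ is at most $2e^{-t\epsilon n}$. We conclude as before.
\end{proof}

\begin{rem}
If $\theta(f)=0$, the same estimates give the large deviation principle for $\delta_x^n$ under Lebesgue measure, with rate function $-\lim_{\delta\to0}P_\delta(\cdot,1)$. Indeed, by Lemma \ref{lem horseshoe} and \eqref{eq key}, the exponential rate of $|\{x:\rho(\delta_x^n,\mu)<\delta\}|$ is at most $P_\delta(\mu,1)$. By Lemma \ref{lem count}, it is at least $h(\nu)-\chi(\nu)$ for every $\nu\in M(f)$ with $\rho(\nu,\mu)<\delta$. These local bounds suffice because the space of probability measures is compact. The principle was proved for non-flat $C^{1+\epsilon}$ maps in \cite{CRT}, and for some $S$-unimodal maps with a non-recurrent flat critical point in \cite{CTflat}.
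\end{rem}

\section{Proofs of Theorems \ref{thm main}--\ref{thm finite} and Corollary \ref{cor schwarz}}\label{sec proofs}
For $\alpha\in\cL$, put $K_\alpha:=\{\mu\in M(f):\mu(\phi)=\alpha\}$. This set is compact, and $x\in B(\alpha)$ if and only if $V(x)\subset K_\alpha$. The functions $\Delta$ and $D_0$ are upper semicontinuous, and the sets $Z$ and $\cZ$ are compact. Passing to a convergent subsequence in the definition of $D_0$, we get
\begin{equation}\label{eq D0}
D_0(\alpha)=\max_{\mu\in K_\alpha}\Delta(\mu).
\end{equation}
The convex combination arguments below follow \cite[Sections 5.3 and 6]{Arima}.

\begin{lemma}\label{lem Z}
We have $\Delta=H$ on $Z$.
\end{lemma}
\begin{proof}
Let $\nu_n\to\mu$ with $\chi(\nu_n)\to0$, and let $m\in M(f)$ satisfy $\chi(m)>0$. Choose $t_n\in(0,1)$ with $t_n\to0$ and $\chi(\nu_n)/t_n\to0$. The measures $(1-t_n)\nu_n+t_nm$ converge to $\mu$, and their ratios $h/\chi$ converge to $h(m)/\chi(m)$.
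\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Since $G(\{\mu\})\subset B(\alpha)$ for $\mu\in K_\alpha$, Proposition \ref{prop lower} and \eqref{eq D0} give \eqref{eq lower}. Assume from now on that $\theta(f)=0$, and let $t>D_0(\alpha)$.

(a) Cover $K_\alpha$ by finitely many open balls, with centers $\mu_i\in K_\alpha$ and radii $\delta_i$ given by Proposition \ref{prop positive}. If $x\in B(\alpha)\setminus\cN$, there is $k$ such that $|(f^n)'(x)|\ge e^{n/k}$ for infinitely many $n$. Along a subsequence of these $n$, the measures $\delta_x^n$ converge to a point of $K_\alpha$. Thus $x\in E(\mu_i,\delta_i,1/k)$ for some $i$, and so $\dim_H(B(\alpha)\setminus\cN)\le t$. Letting $t$ decrease to $D_0(\alpha)$ and using \eqref{eq lower}, we obtain (a).

(b) If $\alpha\notin\cZ$, Proposition \ref{prop upper} with $\theta_0=0$ applies at every point of $K_\alpha$. By compactness, $B(\alpha)$ is covered by finitely many sets $E(\mu_i,\delta_i)$ of dimension at most $t$. Hence $b(\alpha)=D_0(\alpha)$.

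Suppose also that $\alpha\in\Int\cL$, and let $\beta_n\to\alpha$ in $\cL$. By \eqref{eq D0}, there are $\nu_n\to\mu\in K_\alpha$ with $h(\nu_n)/\chi(\nu_n)\to D_0(\alpha)$. Since $\mu\notin Z$, we have $\liminf\chi(\nu_n)>0$. For large $n$ we can write $\beta_n=(1-t_n)\nu_n(\phi)+t_nm_n(\phi)$, with $m_n\in M(f)$ and $0<t_n\to0$. As $0\le h(m_n)\le\chi(m_n)\le\log L$, the measures $(1-t_n)\nu_n+t_nm_n$ show that $\liminf D(\beta_n)\ge D_0(\alpha)$. Now $D\le D_0$, and $D_0$ is upper semicontinuous. So $D(\alpha)=D_0(\alpha)$, and $D_0$ is continuous at $\alpha$. Finally, $b=D_0$ near $\alpha$ in $\cL$, because $\cZ$ is closed.

(c) Lemma \ref{lem Z} and \eqref{eq D0} give $\cZ\subset\mathcal B$. A point $\alpha\in\Int\mathcal B$ lies in the interior of a simplex with vertices in $\mathcal B$. Given $s<H$, approximate each vertex by the mean of a measure with $h>s\chi$. A convex combination of these measures has mean $\alpha$ and still satisfies $h>s\chi$. Hence $D(\alpha)=H$. The last assertion follows from (b), \eqref{eq lower} and $b\le1$.
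\end{proof}

\begin{proof}[Proof of Theorems \ref{thm generic} and \ref{thm finite}]
The lower bounds are Proposition \ref{prop lower}. Note that $G(K)\subset E(\mu,\delta)$ for all $\mu\in K$ and $\delta>0$. So Theorem \ref{thm finite} follows from Lemma \ref{lem theta} and Proposition \ref{prop upper} with $\theta_0=1/r$.

If $\theta(f)=0$ and $K\not\subset Z$, Proposition \ref{prop upper} with $\theta_0=0$ gives $\dim_HG(K)\le\inf_{K\setminus Z}\Delta$. This infimum equals $\inf_K\Delta$ by Lemma \ref{lem Z}. If $K\subset Z$ and $H=1$, the lower bound is already $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor schwarz}]
By Theorem \ref{thm main}(b), it suffices to show that every $\mu\in Z$ is supported on $\overline{P(f)}$. Each endpoint of $I$ is the image of an interior point under some iterate, which must be critical at that point. Thus $\partial I\subset P(f)$.

Let $T\subset I$ be an open interval disjoint from $\overline{P(f)}$, and let $U$ be its open middle third. If $f^n(x)\in U$, the component $T'$ of $f^{-n}(T)$ containing $x$ is mapped diffeomorphically onto $T$. The Koebe principle \cite[Chapter IV.1]{dMvS} bounds the distortion of $f^n$ on $T'\cap f^{-n}(U)$ by an absolute constant $C$. Hence $|(f^n)'(x)|\ge|U|/(C|T'|)$. Since $f^n(T')\ne I$, we have $|T'|<\eta$ for $n\ge N(\eta)$. So there is $n_0$ such that $|(f^n)'(x)|\ge2$ whenever $n\ge n_0$ and $f^n(x)\in U$.

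Cutting a typical orbit at every $n_0$-th visit to $U$, we get $\chi(\nu)\ge\nu(U)\log2/n_0$ for ergodic $\nu$. By ergodic decomposition, this holds for all $\nu\in M(f)$. If $\nu_n\to\mu$ and $\chi(\nu_n)\to0$, then $\mu(U)\le\liminf\nu_n(U)=0$. Such intervals $U$ cover $I\setminus\overline{P(f)}$.
\end{proof}

\section{Proof of Theorem \ref{thm examples}}\label{sec ex}
We modify the tent map of $[-1,1]$ on $U:=(-1/3,1/3)$, so that the first return map to $U$ strongly expands the infinite measure $\omega:=dx/x^2$.

\subsection{Construction of the maps}
For $z\ge1$ put
\[
\sigma(z):=\kappa z^{-2}\ \text{ in cases (i) and (ii)},\qquad\sigma(z):=\kappa2^{-az}\ \text{ in case (iii)}.
\]
Let $A_2:=4$, and $A_n:=1/(3\sigma(n-1))$ for $n\ge3$. Since $2\cdot4^{-2/3}<1$, we can fix $\kappa\in(0,1/12]$ so small that
\begin{equation}\label{eq sum}
2\sum_{n\ge2}A_n^{-2/3}<1.
\end{equation}
Note that $A_n\ge4$ for all $n$. Let $z_0:=\log_23$, and let $\xi:[0,\infty)\to[0,1]$ be a $C^\infty$ function equal to $0$ on $[0,z_0]$ and to $1$ on $[2,\infty)$. Define
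\begin{gather*}
\Theta_0(z):=\frac{2^{-z}}{\log2},\qquad\Theta_1(z):=\sigma(z)+\frac{\sin^2\pi z}{\sigma(z)},\\
\Theta:=(1-\xi)\Theta_0+\xi\Theta_1,\qquad w(z):=1+\int_0^z\frac{dt}{\Theta(t)}.
\end{gather*}
For $n\ge2$ let $T_n:=(n-2+z_0,\,n-1+z_0)$, an interval containing $[n-0.4,n+0.4]$. For $n\ge3$, the function $1/\Theta$ is comparable on $T_n$ to $\sigma(n)/(\sigma(n)^2+(z-n)^2)$, uniformly in $n$. Hence there is $C>1$ with
\begin{equation}\label{eq w}
C^{-1}\le\int_{T_n}\frac{dz}{\Theta(z)}\le C\quad(n\ge2),\qquad C^{-1}z\le w(z)\le Cz\quad(z\ge1).
\end{equation}
For $0<|x|\le1$, define $z=z(x)\ge0$ by $w(z)=1/|x|$. We set
\[
f(x):=1-2^{1-z(x)},\qquad f(0):=1.
\]
Away from $0$, this unimodal map is $C^\infty$ with nonzero derivative. Since $w(z)=2^z$ for $z\le z_0$, we have $f(x)=1-2|x|$ outside $U$.

\begin{lemma}\label{lem smooth}
The map $f$ is $C^\infty$ if $\sigma(z)=\kappa z^{-2}$, and $C^r$ if $\sigma(z)=\kappa2^{-az}$. In both cases $f'(0)=0$.
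\end{lemma}
\begin{proof}
The inverse $\zeta$ of $w$ satisfies $\zeta'=\Theta\circ\zeta$. By induction, $\zeta^{(j)}$ is a homogeneous polynomial of degree $j$ in the functions $\Theta^{(i)}\circ\zeta$, $0\le i<j$. On $[2,\infty)$ we have $|\Theta^{(i)}|\le C_i/\sigma$, and so $|\zeta^{(j)}|\le C_j'(\sigma\circ\zeta)^{-j}$ there. Since $f(x)=1-2^{1-\zeta(1/|x|)}$, the chain rule and \eqref{eq w} give, for $x\neq0$ near $0$ and $j\ge1$,
\[
|f^{(j)}(x)|\le C_j''\,2^{-z}\sigma(z)^{-j}z^{2j},\qquad z=z(x).
\]
This tends to $0$ as $x\to0$, for all $j$ in the first case and for $j\le r<1/a$ in the second.
\end{proof}

\subsection{The first return map}
Let $U_n^\pm:=\{x:\pm x>0,\ z(x)\in T_n\}$. For $x\in U_n^\pm$ we have $f(x)>1/3$, and $f^j(x)=2^{j-z(x)}-1$ for $2\le j\le n$. So the first return map $F$ to $U$ equals $f^n$ on $U_n^\pm$, and it maps this interval diffeomorphically onto $U$. By \eqref{eq w}, $\omega(U_n^\pm)\le C$.

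Let $X$ be the set of points whose orbit avoids $\{-1,0,1/3\}$. Its complement is countable. The orbit of any point of $X$ visits $U$ infinitely often, and $X\cap U\subset\bigcup_nU_n^\pm$.

\begin{lemma}\label{lem expand}
For $x\in U_n^\pm$ we have $x^2|F'(x)|\ge A_nF(x)^2$. That is, $F$ expands $\omega$ on $U_n^\pm$ by a factor of at least $A_n$.
\end{lemma}
\begin{proof}
Put $u:=n-z(x)$, so that $|u|<0.6$, $2^u>2/3$ and $F(x)=2^u-1$. Since $|z'(x)|=\Theta(z)/x^2$, we have $x^2|F'(x)|=2^u\Theta(z)\log2$. From $|\sin\pi u|\ge|u|\ge|2^u-1|$ and $z>n-1$ we get
\[
2^u\Theta_1(z)\log2\ge\frac{F(x)^2}{3\sigma(n-1)}\ge A_nF(x)^2.
\]
This suffices when $z\ge2$. If $z_0<z<2$, then $n=2$, and
\[
2^u\Theta_0(z)\log2=\frac{4F(x)^2}{(4-2^z)^2}\ge4F(x)^2.
\]
As $\Theta(z)$ is a convex combination of $\Theta_0(z)$ and $\Theta_1(z)$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem exact}
The map $f$ is topologically exact, and Lebesgue almost every point is generic for $\delta_{-1}$.
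\end{lemma}
\begin{proof}
Let $J$ be a nondegenerate interval. If $J\subset X$, then some iterate $J'$ of $J$ lies in $U$, and each $F^k(J')$ lies in a single interval $U_n^\pm$. This is impossible, since it would give $4^k\omega(J')\le\omega(F^k(J'))\le C$ for all $k$. So some iterate of $J$ is a nondegenerate interval containing $-1$ or $1/3$.

In the second case, some iterate contains an interval $(y,1/3)\subset U_2^+$. On $U_2^+$ the map $F$ is increasing and expands $\omega$, and it fixes the endpoint $1/3$. Hence a later iterate contains $U_2^+$, and a still later one contains $0$. Thus in both cases some iterate of $J$ contains an interval $[-1,-1+\delta]$. This interval doubles until it contains $[-1,-1/3]$, whose second image is $[-1,1]$. This proves exactness.

By Lemma \ref{lem expand} and \eqref{eq sum}, $\omega(F^{-1}(E))\le q\,\omega(E)$ for all Borel sets $E\subset U$, where $q:=2\sum A_n^{-1}<1$. So $\sum_k\omega(F^{-k}(U_n^\pm))<\infty$. By the Borel--Cantelli lemma, the successive return times of almost every $x\in U$ tend to infinity. Such an orbit visits $U$ with frequency zero. Between two consecutive visits, the number of its points outside $[-1,-1+\delta]$ is bounded in terms of $\delta$ alone. Hence $x$ is generic for $\delta_{-1}$. Since $f$ is piecewise affine outside $U$, almost every point of $[-1,1]$ lands on such a point.
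\end{proof}

\begin{lemma}\label{lem H}
We have $H\le2/3$. In case (iii), $\chi(\mu)\ge a\log2$ for all $\mu\in M(f)$.
\end{lemma}
\begin{proof}
It suffices to consider ergodic $\mu$. The measures $\delta_{-1}$ and $\delta_{1/3}$ have entropy $0$ and exponent $\log2$. Any other ergodic $\mu$ satisfies $\mu(X)=1$ and $\mu(U)>0$.

Let $\tilde\mu:=\mu|_U/\mu(U)$, which is $F$-invariant, and let $p_n^\pm:=\tilde\mu(U_n^\pm)$. Kac's formula gives $\sum_{n,\pm}np_n^\pm=1/\mu(U)$. By \eqref{eq w}, $1/|x|\le2Cn$ on $U_n^\pm$, so $\log|x|$ is $\tilde\mu$-integrable. Take logarithms in Lemma \ref{lem expand} and integrate. The terms $\log|F(x)|$ and $\log|x|$ cancel, and we obtain
\begin{equation}\label{eq chi}
\frac{\chi(\mu)}{\mu(U)}=\int\log|F'|\,d\tilde\mu\ge\sum_{n,\pm}p_n^\pm\log A_n.
\end{equation}
By Lemma \ref{lem expand}, the partition $\{U_n^\pm\}$ is generating for $F$. Abramov's formula, Jensen's inequality and \eqref{eq sum} therefore give
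\[
\frac{h(\mu)}{\mu(U)}\le-\sum_{n,\pm}p_n^\pm\log p_n^\pm\le\frac23\sum_{n,\pm}p_n^\pm\log A_n.
\]
Hence $h(\mu)\le\frac23\chi(\mu)$. In case (iii) we have $A_n\ge2^{an}$, so \eqref{eq chi} and Kac's formula give $\chi(\mu)\ge a\log2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm examples}}
Lemmas \ref{lem smooth}, \ref{lem exact} and \ref{lem H} prove case (i), and all of case (iii) except $\Delta(\delta_{-1})=0$. By exactness, the partition $\{[-1,0),[0,1]\}$ is generating. Its entropy with respect to $\nu$ tends to $0$ as $\nu\to\delta_{-1}$, so $h(\nu)\to0$. Since $\chi\ge a\log2$, case (iii) follows.

For (ii), we change coordinates near the endpoints in example (i). Let $\Psi$ be an odd increasing homeomorphism of $[-1,1]$ which is a $C^\infty$ diffeomorphism of $(-1,1)$, equals the identity on $U$, and satisfies
\[
\Psi(1-2^{1-z})=1-w(z)^{-2}\quad\text{for all large }z.
\]
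Put $\hat f:=\Psi\circ f\circ\Psi^{-1}$. Then $\hat f(x)=1-x^2$ near $0$, and $\hat f$ is $C^\infty$ on $(-1,1)$ with no other critical point there. For small $y>0$ we have $\hat f(\pm(1-y))=-1+g(y)$, where $g(w(z)^{-2})=w(z-1)^{-2}$. Writing $y=w(z)^{-2}$, we find
\[
g'(y)=\Big(\frac{w(z)}{w(z-1)}\Big)^3\frac{\Theta(z)}{\Theta(z-1)}.
\]
As $\sin^2\pi z$ has period $1$, the last quotient lies between $\sigma(z)/\sigma(z-1)$ and its reciprocal. Together with \eqref{eq w}, this gives
\[
g'(y)=1+O(1/z)=1+O(y^{1/2}).
\]
Each of $\Theta$, $1/\Theta$ and $|\Theta'|$ is $O(z^2)$. Hence the $z$-derivative of $\log g'$ is $O(z^4)$, and $|dz/dy|=w^3\Theta/2=O(z^5)$. Thus $g''(y)=O(z^9)=O(y^{-9/2})$.

Let $0<y<y'$ be small. If $y'-y\le y^5$, the bound on $g''$ gives $|g'(y')-g'(y)|=O((y'-y)^{1/10})$. Otherwise $y'\le2(y'-y)^{1/5}$, and the bound on $g'-1$ gives the same estimate. So $\hat f'$ is H\"older continuous on $[-1,1]$, and $|\hat f'(\pm1)|=1$.

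By conjugacy, $\hat f$ is topologically exact. Since $\Psi$ preserves null sets, almost every point is generic for $\delta_{-1}$. Finally, $\hat f$ has the same first return map to $U$ as $f$, with the same return times. Its two ergodic measures that do not charge $U$ have zero entropy. The proof of Lemma \ref{lem H} therefore gives $H\le2/3$ for $\hat f$ as well. \qed

\end{document}
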